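\documentclass[a4paper,12pt]{article}
\usepackage{mathtools,amsfonts,amsthm,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{The tipping window for chaotically forced systems at arbitrary timescale ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounded chaotic forcing spreads a fold bifurcation into a window of parameters within which tipping depends on the forcing trajectory. R\"omer and Ashwin located this window for a scalar response in the limits where the ratio $\gamma$ of forcing speed to response speed tends to zero or infinity. We treat every $\gamma$ and arbitrary compact forcing dynamics. For a scalar response, we prove that both boundaries of the window move monotonically with $\gamma$, and we bound their distance from the limits. For a fold in any dimension with forcing amplitude $a$, we show that the tipping threshold is given by the bottom of the spectrum of a Schr\"odinger operator depending on $\gamma/\sqrt a$, with an error $O(a^{3/2})$ that is uniform in $\gamma$ and in the trajectory. We then ask which trajectories set the boundaries in the scalar case. For typical hyperbolic forcing, two fixed periodic orbits do so exactly once $\gamma^2/a$ is large enough. For slow forcing by a geometric Lorenz attractor and an open set of observables, no periodic orbit attains the lower boundary.
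\end{abstract}

\tableofcontents

\section{Introduction}

A system close to a tipping point is often driven by another system with irregular dynamics of its own. If the driver is very slow, it acts as a drifting parameter and its extremes matter. If it is very fast, the response averages over it. Many applications, such as ocean circulation driven by internal variability, need not be near either limit.

Because chaotic forcing is bounded, it can cause tipping only for parameters near the bifurcation. Ashwin, Newman and R\"omer \cite{ANR} called the range in which some forcing trajectories cause tipping and others do not the \emph{chaotic tipping window}. They posed the location of its boundaries as a nonlinear problem of ergodic optimization, and expected unstable periodic orbits (UPOs) to solve it for typical systems.

R\"omer and Ashwin \cite[Theorem 2.1]{RA} studied a scalar ODE with small additive forcing. They showed that the threshold is set by the maximum of the forcing as $\gamma\to0$ and, for periodic forcing, by its mean as $\gamma\to\infty$. Finite $\gamma$ and a two-dimensional response were explored numerically. The simulations showed the thresholds of two UPOs crossing along a curve $a\propto\gamma^2$, and suggested that UPOs do not always give the lower boundary.

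This paper gives theorems for finite $\gamma$. In Section~\ref{sec:scalar} we prove that faster forcing never lowers the threshold of a scalar response, and we obtain both limits with error bounds and with no assumption on periodic orbits. In Section~\ref{sec:fold} we find the threshold for a fold in any dimension, uniformly over $0<\gamma<\infty$. This proves the quadratic crossing law and covers the Stommel model. In Section~\ref{sec:upo} we confirm the expectation of \cite{ANR} for fast hyperbolic forcing, and show that it fails on an open set of observables for slow Lorenz-like forcing. Section~\ref{sec:discuss} discusses what remains open.

\subsection{Folds with chaotic forcing}

As in \cite{RA}, we consider
\begin{equation}\label{eq:full}
\frac{dx}{dt}=f(x,\eta,a\phi(y)),\qquad \frac{dy}{dt}=\gamma g(y),
\end{equation}
where $x\in\bbR^d$, $y\in\bbR^n$, $a,\gamma>0$, the maps $f,g$ are smooth and $\phi$ is a real $C^2$ function. We write $\tau=\gamma t$ and let $y_\tau$ be the flow of $g$. For a function of time, a prime means $d/d\tau$. For a function of $y$, a dot means the derivative along the flow.

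The forcing lies in a compact invariant set $\Lambda$, for example the support of a physical measure. We set $\Delta=\max_\Lambda\phi-\min_\Lambda\phi$ and assume $\Delta>0$. The letter $K$ always denotes a nonempty compact invariant subset of $\Lambda$, and
\[
\Phi^+(K)=\max_K\phi,\qquad
\beta(K)=\max\Big\{\int\phi\,ds:\ s\text{ an invariant probability on }K\Big\}.
\]
For a periodic orbit $p$, $\beta(p)$ is the mean of $\phi$ along $p$. Positive constants $C,c$ may change from line to line. They do not depend on $a$, $\gamma$ or the forcing trajectory.

Several of our tools come from earlier work. Thresholds for nonautonomous saddle-node bifurcations of concave scalar equations are constructed in \cite{AJ,LNOR,LNO}, and Lemma~\ref{lem:basic} adapts that approach. The link between Riccati equations and positive solutions of second order linear equations is classical \cite[Chapter XI]{Hartman}; for a recent use in slow--fast systems see \cite{Alexandrov}. Asymptotics near a fold are known for sinusoidal forcing \cite{ZKE} and for a single slow overshoot \cite{RKS,Sinet}. Monotonicity in the forcing frequency has a counterpart for principal eigenvalues of linear parabolic operators \cite{LLPZ}. For linear ergodic optimization see \cite{Jenkinson,Contreras}; we use two results from that theory \cite{HLMXZ,ST}.

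\section{The chaotic tipping window for a scalar response}\label{sec:scalar}

Consider $dx/dt=f(x)+\eta+a\phi(y)$ with a nondegenerate fold at $\eta=\eta^*$, $x=0$. Writing $F=f+\eta^*$ and $\mu=\eta-\eta^*$ gives
\begin{equation}\label{eq:scalar}
\gamma x'=F(x)+\mu+a\phi(y_\tau),\qquad F(0)=F'(0)=0<F''(0).
\end{equation}
Fix $J=[x_-,x_+]$, with $x_-<0<x_+$, such that $F$ is nonincreasing on $[x_-,0]$ and nondecreasing on $[0,x_+]$. Then there are constants $k_\pm>0$ with
\[
k_-x^2\le F(x)\le k_+x^2\quad\text{on }J.
\]
Our standing restriction on the amplitude is
\begin{equation}\label{eq:amp}
a\Delta<\min\{F(x_-),F(x_+)\}.
\end{equation}

A \emph{barrier} over $y$ at level $\mu$ is a locally Lipschitz function $x:\bbR\to J$ with $\gamma x'\ge F(x)+\mu+a\phi(y_\tau)$ almost everywhere. Solutions that start below a barrier stay below it, and so never tip. We define
\[
\mu_c(y)=\sup\{\mu:\text{ there is a barrier over $y$ at level }\mu\},\qquad \mu_c(K)=\inf_{y\in K}\mu_c(y),
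\]
and $\eta_c=\eta^*+\mu_c$.

\begin{lem}\label{lem:basic}
Let $y\in\Lambda$.
\begin{itemize}
\item[(a)] We have $-a\max_\Lambda\phi\le\mu_c(y)\le-a\min_\Lambda\phi$. For $-a\max_\Lambda\phi\le\mu\le\mu_c(y)$, Equation \eqref{eq:scalar} has a solution $x:\bbR\to J$. Every such solution satisfies $F(x)\le a\Delta$ and $|\gamma x'|\le a\Delta$.
\item[(b)] The function $\mu_c$ is upper semicontinuous on $\Lambda$. If the orbit of $y$ is dense in $K$, then $\mu_c(y)=\mu_c(K)$.
\item[(c)] If $\mu>\mu_c(\omega(y))$, every solution starting in $J$ leaves through $x_+$ and never returns.
\item[(d)] For a periodic orbit $p$ of period $T$, there is a $T$-periodic solution $x_p$ in $J$ at level $\mu_c(p)$, and $\int_0^TF'(x_p)\,d\tau=0$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), $x\equiv0$ is a barrier at level $-a\max\phi$, whereas a barrier at a level above $-a\min\phi$ would be unbounded. If $\mu\ge-a\max\phi$, the right-hand side of \eqref{eq:scalar} is positive at both $x_\pm$, by \eqref{eq:amp}. Given a barrier, the solution starting from $x_-$ at time $-n$ therefore stays between $x_-$ and the barrier. The Arzel\`a--Ascoli theorem gives a solution on $\bbR$ as $n\to\infty$, and a further limit gives one at $\mu=\mu_c(y)$.

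A bounded $C^1$ function on $\bbR$ approaches its supremum along a sequence of times at which its derivative tends to zero, and likewise its infimum. Hence $F(\sup x)$ and $F(\inf x)$ are at most $-\mu-a\min\phi$. The same then holds for $F(x(\tau))$ at all times, which gives both bounds.

For (b), a locally uniform limit of solutions over points $y^k\to y$ is a solution over $y$. This gives semicontinuity, and the second claim follows because $\mu_c$ is constant on orbits.

For (c), a solution that never crosses $x_+$ stays in $J$. Limits of its time translates then give a barrier at level $\mu$ over every point of $\omega(y)$, a contradiction. The sign of the vector field at $x_+$ prevents a return.

For (d), take a solution from (a). The period map is increasing, so $x(nT)$ is monotone and converges to a fixed point. The resulting periodic solution lies in the interior of $J$ by (a) and \eqref{eq:amp}. If its multiplier were not $1$, the implicit function theorem would continue it to larger $\mu$, contrary to the definition of $\mu_c(p)$.
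\end{proof}

For an ergodic measure $s$, almost every $y$ has $\omega(y)=\supp(s)$. The lemma thus shows that $\eta_c(\supp(s))$ separates persistence of the lower state from certain tipping. In the bistable setting of \cite{RA}, it is the critical value attached there to $s$. The tipping window is $[\eta_-,\eta_+]$, where
\[
\eta_-=\eta_c(\Lambda),\qquad \eta_+=\sup_K\eta_c(K).
\]
This agrees with \cite{RA} when $\Lambda$ is the support of an ergodic measure, because $\eta_c(K)$ can only decrease as $K$ grows and every $K$ carries an ergodic measure.

\subsection{An associated spectral problem}

For $h>0$, let
\[
E_y(h)=\inf\Big\{\int_\bbR\big(h^2\psi'^2-\phi(y_\tau)\psi^2\big)d\tau:\ \psi\in C_c^\infty(\bbR),\ \int_\bbR\psi^2d\tau=1\Big\}.
\]
This is the bottom of the spectrum of $-h^2d^2/d\tau^2-\phi(y_\tau)$. Set $E_K=\inf_{y\in K}E_y$. Since $E_y$ is upper semicontinuous in $y$ and constant on orbits, $E_y=E_K$ if the orbit of $y$ is dense in $K$. We also define
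\[
H=\max_\Lambda|\ddot\phi|,\qquad D_K(B)=\sup_{y\in K,\,T\ge0}\int_0^T(\phi(y_\tau)-B)\,d\tau .
\]
The quantity $D_K(B)$ is finite for every $B>\beta(K)$. Otherwise, averages over longer and longer orbit segments would converge to an invariant measure on $K$ with mean at least $B$.

\begin{lem}\label{lem:riccati}
\begin{itemize}
\item[(a)] If a locally Lipschitz function $w$ satisfies $hw'\ge w^2+e+\phi(y_\tau)$ almost everywhere on $\bbR$, then $e\le E_y(h)$. For $e=E_y(h)$, the corresponding equation has a solution on $\bbR$ with $w^2\le\Delta$.
\item[(b)] For every $K$ and every $B>\beta(K)$,
\[
0\le E_K(h)+\Phi^+(K)\le h\sqrt{H/2},\qquad
-B-\frac{D_K(B)^2}{4h^2}\le E_K(h)\le-\beta(K).
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $V(\tau)=\phi(y_\tau)$. Multiplying the inequality in (a) by $\psi^2$ and integrating by parts gives
\[
e\int\psi^2\le\int\big(-2hw\psi\psi'-w^2\psi^2-V\psi^2\big)\le\int\big(h^2\psi'^2-V\psi^2\big).
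\]
Conversely, the principal Dirichlet eigenvalues $e_n$ on $[-n,n]$ decrease to $E_y(h)$. If $\psi_n>0$ is the eigenfunction, then $w_n=-h\psi_n'/\psi_n$ solves $hw_n'=w_n^2+e_n+V$ on $(-n,n)$. Choose $R$ with $R^2>2\sup_{n,\tau}|e_n+V|$. A solution with $|w|\ge R$ blows up within time $2h/R$, forwards or backwards, so $|w_n|\le R$ for $|\tau|<n-2h/R$. A subsequence converges to a bounded solution on $\bbR$. The argument of Lemma~\ref{lem:basic}(a) gives $w^2\le-E_y(h)-\min\phi\le\Delta$.

For (b), $E_K\ge-\Phi^+(K)$ is immediate. If $y$ maximizes $\phi$ on $K$, then $V'(0)=0$ by invariance, so $V(\tau)\ge\Phi^+(K)-H\tau^2/2$. The harmonic oscillator $-h^2d^2/d\tau^2+H\tau^2/2$ has ground state energy $h\sqrt{H/2}$, which gives the upper bound.

Averaging the equation in (a) along a typical orbit of an ergodic measure with mean $\beta(K)$ gives $E_K\le-\beta(K)$. Finally, for $y\in K$ put $u(\tau)=\sup_{\tau_1\le\tau}\int_{\tau_1}^\tau(V-B)$. This function is Lipschitz, with $0\le u\le D:=D_K(B)$ and $u'\ge V-B$. Apply (a) to $w=(u-D/2)/h$ and $e=-B-D^2/(4h^2)$.
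\end{proof}

\subsection{Tipping windows for all timescale ratios}

The main observation is that a solution, once shrunk towards the fold, becomes a barrier for faster forcing. This makes the threshold monotone in $\gamma$, which in turn allows us to exchange the fast limit with optimization over trajectories.

\begin{thm}\label{thm:scalar}
Assume \eqref{eq:amp}. The following hold for every $K$ and all timescale ratios.
\begin{itemize}
\item[(a)] If $\gamma_1<\gamma_2$, then
\[
0\le\eta_c(K;\gamma_2)-\eta_c(K;\gamma_1)\le(1-\gamma_1/\gamma_2)\,a\Delta .
\]
The same bounds hold for $\eta_-$ and $\eta_+$.
\item[(b)] $aE_K\big(\gamma/\sqrt{k_+a}\big)\le\eta_c(K)-\eta^*\le aE_K\big(\gamma/\sqrt{k_-a}\big)$.
\item[(c)] $0\le\eta_c(K)-\eta^*+a\Phi^+(K)\le\gamma\sqrt{aH/(2k_-)}$. Hence, as $\gamma\to0$ and with this same error bound,
\[
\eta_-\to\eta^*-a\Phi^+(\Lambda),\qquad \eta_+\to\eta^*-a\inf_K\Phi^+(K).
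\]
\item[(d)] For every $B>\beta(K)$,
\[
-aB-\frac{k_+a^2D_K(B)^2}{4\gamma^2}\le\eta_c(K)-\eta^*\le-a\beta(K).
\]
As $\gamma\to\infty$, we have $\eta_c(K)\to\eta^*-a\beta(K)$ and
\[
\eta_-\to\eta^*-a\beta(\Lambda),\qquad \eta_+\to\eta^*-a\inf_K\beta(K).
\]
\end{itemize}
\end{thm}

\begin{proof}
For (a), put $\theta=\gamma_1/\gamma_2$. Let $x$ be a solution in $J$ for $\gamma_1$ at level $\mu=\mu_c(y;\gamma_1)$. Since $F(\theta x)\le F(x)$,
\[
\gamma_2(\theta x)'=\gamma_1x'\ge F(\theta x)+\mu+a\phi(y_\tau).
\]
So $\theta x$ is a barrier for $\gamma_2$ at the same level. Conversely, let $x$ be a solution for $\gamma_2$ at level $\mu=\mu_c(y;\gamma_2)$. Then $\gamma_1x'\ge\gamma_2x'-(1-\theta)a\Delta$ by Lemma~\ref{lem:basic}(a), so $x$ is a barrier for $\gamma_1$ at level $\mu-(1-\theta)a\Delta$. Both inequalities survive taking infima and suprema.

For (b), the substitution $x=\sqrt{a/k}\,w$, $h=\gamma/\sqrt{ka}$, $\mu=ae$ turns $\gamma x'=kx^2+\mu+a\phi$ into $hw'=w^2+e+\phi$. A barrier for \eqref{eq:scalar} is a supersolution of this equation with $k=k_-$, so Lemma~\ref{lem:riccati}(a) gives the upper bound. With $k=k_+$, the solution from that lemma satisfies $k_+x^2\le a\Delta<k_+x_\pm^2$. It therefore lies in $J$ and is a barrier for \eqref{eq:scalar}, which gives the lower bound.

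The inequalities in (c) and (d) now follow from Lemma~\ref{lem:riccati}(b). Those in (c) are uniform in $K$, so they pass to $\eta_\pm$. In (d), let $\gamma\to\infty$ and then $B\searrow\beta(K)$. Finally, by (a),
\[
\lim_{\gamma\to\infty}\eta_+=\sup_\gamma\sup_K\eta_c(K;\gamma)=\sup_K\lim_{\gamma\to\infty}\eta_c(K;\gamma).\qedhere
\]
\end{proof}

If periodic measures are dense among ergodic measures, then $\beta(\Lambda)=\sup_p\beta(p)$ and $\inf_K\beta(K)=\inf_p\beta(p)$, and we recover \cite[Theorem 2.1]{RA}. Part (d) also settles the aperiodic case left out there. The fast limit for an ergodic measure is set by the largest mean carried by its \emph{support}, which need not be its own mean. The convergence is $O(a^2/\gamma^2)$ whenever $D_K(\beta(K))<\infty$, as for a periodic orbit. Part (c) is a one-sided, non-asymptotic form of the overshoot law of \cite{RKS}.

\section{Tipping windows near a fold in any dimension}\label{sec:fold}

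We return to \eqref{eq:full}. Suppose that $f(0,\eta^*,0)=0$, that $A=D_xf(0,\eta^*,0)$ has a simple zero eigenvalue, and that its other eigenvalues have negative real part. Let $v$ and $\ell$ be right and left null vectors with $\ell\cdot v=1$. Evaluating at the fold, put
\[
\kappa=\tfrac12\,\ell\cdot D_x^2f(v,v),\qquad b=\ell\cdot\partial_\eta f,\qquad \sigma=\ell\cdot\partial_3f,
\]
where $\partial_3$ is the derivative in the forcing argument. We assume these numbers are nonzero. After changing the signs of $v$, $\eta$ and $\phi$ if necessary, they are positive. Define
\begin{equation}\label{eq:law}
\hat\eta(y)=\eta^*+\frac{\sigma a}{b}\,E_y\Big(\frac{\gamma}{\sqrt{\kappa\sigma a}}\Big).
\end{equation}

\begin{thm}\label{thm:fold}
There are a compact neighborhood $U$ of $0$ and constants $a_0,\mu_0,C_0>0$ such that the following hold for all $\gamma>0$, $y\in\Lambda$, $0<a\le a_0$ and $|\eta-\eta^*|\le\mu_0$.
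\begin{itemize}
\item[(a)] If $\eta\le\hat\eta(y)-C_0a^{3/2}$, there is a forward invariant family of compact sets $N(t)\subset U$, $t\in\bbR$, with nonempty interior. In particular, some solution stays in $U$ for all $t\in\bbR$.
\item[(b)] If $\eta\ge\hat\eta(y)+C_0a^{3/2}$, no solution stays in $U$ for all $t\in\bbR$. If also $y\in\omega(y)$, every solution starting in $U$ leaves it in forward time.
\end{itemize}
\end{thm}

\begin{proof}
Write $x=zv+u$ with $\ell\cdot u=0$. Choose an inner product on $\ker\ell$ for which $\langle u,Au\rangle\le-\lambda|u|^2$ with $\lambda>0$. Put $\mu=\eta-\eta^*$, $\hat\mu=\hat\eta(y)-\eta^*$ and $\epsilon=|\mu|+a$. Taylor's theorem gives
\[
\frac{dz}{dt}=\kappa z^2+b\mu+\sigma a\phi+R,\qquad\frac{du}{dt}=Au+Q,
\]
where
\[
|R|\le C\big(|z|^3+(|z|+|u|+\epsilon)(|u|+\epsilon)\big),\qquad|Q|\le C(\epsilon+z^2+|u|^2).
\]
These bounds involve only the size of the forcing, so they do not depend on $\gamma$.

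Since $|\hat\mu|\le Ca$, we have $\epsilon^{3/2}\le C|\mu-\hat\mu|^{3/2}+Ca^{3/2}$. Given any $C_1$, we can therefore take $C_0$ large and $a_0,\mu_0$ small so that
\begin{equation}\label{eq:margin}
|\mu-\hat\mu|\ge C_0a^{3/2}\quad\Longrightarrow\quad b|\mu-\hat\mu|>C_1\epsilon^{3/2}.
\end{equation}

For (b), let $U=\{|z|\le r,\ |u|\le r\}$ with $r$ small. Suppose a solution stays in $U$ for all time, and set $Z=\sup|z|$ and $Y=\sup|u|$. Variation of constants gives $\lambda Y\le C(\epsilon+Z^2+Y^2)$, and hence $Y\le C(\epsilon+Z^2)$. Along times at which $|z|\to Z$ and $dz/dt\to0$, we obtain
\[
\kappa Z^2\le C\epsilon+C(r+\epsilon)(\epsilon+Z^2).
\]
Thus $Z^2\le C\epsilon$ and $Y\le C\epsilon$, so that $|R|\le C_1\epsilon^{3/2}$ for some $C_1$. Applying Lemma~\ref{lem:riccati}(a) to $w=z\sqrt{\kappa/(\sigma a)}$ gives $b\mu-C_1\epsilon^{3/2}\le b\hat\mu$. This contradicts \eqref{eq:margin}. If $y\in\omega(y)$, a solution staying in $U$ for $t\ge0$ would have time translates converging to a solution over $y$ that stays in $U$ for all time.

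For (a), Lemma~\ref{lem:riccati}(a) provides a solution of $d\bar z/dt=\kappa\bar z^2+b\hat\mu+\sigma a\phi$ on $\bbR$ with $\kappa\bar z^2\le\sigma a\Delta$. Set
\[
N(t)=\{-A_1\sqrt\epsilon\le z\le\bar z(t),\ |u|\le A_2\epsilon\},\qquad \kappa A_1^2=1+b+\sigma(\max|\phi|+\Delta).
\]
Then $|\bar z|<A_1\sqrt\epsilon$. On $N(t)$ we have $|Q|\le C(1+A_1^2)\epsilon+CA_2^2\epsilon^2$. If $A_2$ is large and then $\epsilon$ is small, $|u|$ strictly decreases on the face $|u|=A_2\epsilon$. Also $N(t)\subset U$, and $|R|\le C_1\epsilon^{3/2}$ there after enlarging $C_1$.

On the left face, $dz/dt\ge\epsilon-C_1\epsilon^{3/2}>0$. On the right face, $d(z-\bar z)/dt=b(\mu-\hat\mu)+R<0$ by \eqref{eq:margin}. So the family is forward invariant, and a limit of solutions starting in $N(-n)$ stays in it for all time.
\end{proof}

The theorem determines the threshold of every ergodic measure to within $O(a^{3/2})$. To that accuracy, uniformly in $\gamma$, the tipping window is
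\[
\Big[\eta^*+\frac{\sigma a}{b}E_\Lambda(h),\ \ \eta^*+\frac{\sigma a}{b}\sup_KE_K(h)\Big],\qquad h=\frac{\gamma}{\sqrt{\kappa\sigma a}}.
\]
The response enters only through three numbers. Moreover, forcing is fast when $\gamma\gg\sqrt a$, which can happen even if $\gamma$ is small.

\subsection{Example I: the double well and the crossing of UPO lines}

For $f(x)=3x-x^3$, centering at the fold gives $F(x)=3x^2-x^3$. We may take $J=[-1,2]$, $k_-=1$ and $k_+=4$. Theorem~\ref{thm:scalar} then holds whenever $a\Delta<4$, which is the whole width of the hysteresis loop. Theorem~\ref{thm:fold} holds with $\kappa=3$ and $b=\sigma=1$.

\begin{cor}\label{cor:cross}
Consider \eqref{eq:scalar} with $\kappa=F''(0)/2$. Let $p,q$ be periodic orbits with $\Phi^+(p)<\Phi^+(q)$ and $\beta(p)>\beta(q)$. Then $E_p-E_q$ has a finite nonempty set of zeros $h_i$. For each small $a$ there is a $\gamma$ with $\eta_c(p)=\eta_c(q)$, and every such $\gamma$ satisfies, for some $i$,
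\[
a=(1+o(1))\,\frac{\gamma^2}{\kappa h_i^2}\qquad\text{as }a\to0.
\]
\end{cor}

\begin{proof}
Each of $E_p,E_q$ is the lowest periodic eigenvalue of a Hill operator. It is simple, and hence real analytic in $h>0$ \cite[Chapter VII]{Kato}. By Lemma~\ref{lem:riccati}(b), $E_p-E_q$ has a positive limit at $0$ and a negative limit at $\infty$. This proves the first claim.

A crossing exists by the continuity and the limits in Theorem~\ref{thm:scalar}. For small $a$, the solutions in Lemma~\ref{lem:basic}(a) lie in $U$, so Theorem~\ref{thm:fold} applies to $\eta_c$. At a crossing it gives $|E_p(h)-E_q(h)|\le C\sqrt a$ with $h=\gamma/\sqrt{\kappa a}$. Hence $h$ approaches the set of zeros.
\end{proof}

The maxima and means tabulated in \cite{RA} for the two signals compared there satisfy these inequalities. The corollary explains the fitted exponent and identifies the constant in terms of a linear eigenvalue problem.

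\subsection{Example II: the Stommel model}

Where $\Psi=x_1-x_2>0$, the forced Stommel model of \cite{RA} reads
\[
\frac{dx_1}{dt}=\xi-x_1(1+\Psi)+a\phi,\qquad\frac{dx_2}{dt}=\eta-x_2(\zeta+\Psi)+a\phi,
\]
with $\xi=3$ and $\zeta=0.3$. Put $P=1+\Psi$ and $P_\zeta=\zeta+\Psi$. The fold occurs where $x_2/P_\zeta-x_1/P=1$, that is, where $\xi(1-\zeta)=P^2(\zeta+2\Psi)$. The nonzero eigenvalue there is $-(P+P_\zeta+\Psi)<0$. The null vectors are $\ell=(-P_\zeta/P,1)$ and $v\propto(x_1/P,x_2/P_\zeta)$. The quadratic part of the vector field at a displacement $u$ is $-(u_1-u_2)u$, and so
\[
b=1,\qquad\sigma=\frac{1-\zeta}{P},\qquad\kappa=\Big(1+\frac{\xi(1-\zeta)}{P^3}\Big)^{-1}.
\]
By Theorem~\ref{thm:fold}, the windows of Examples I and II agree to leading order after rescaling $a$ and $\gamma$. This accounts for their resemblance in \cite{RA}.

\section{Periodic orbits and the boundaries of the window}\label{sec:upo}

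We now ask which trajectories attain $\eta_\pm$ exactly, for the scalar equation \eqref{eq:scalar} under \eqref{eq:amp}. Formula \eqref{eq:law} cannot decide this, because many thresholds may lie within its error term.

\subsection{The boundaries for fast forcing}

Let $d_p$ be the distance to a periodic orbit $p\subset\Lambda$. We call $p$ \emph{strictly maximizing} if there are $c_p>0$ and a Lipschitz function $u:\Lambda\to\bbR$ such that
\begin{equation}\label{eq:strict}
\phi-\beta(p)-\dot u\le-c_pd_p
\end{equation}
almost everywhere along each orbit. We call $p$ \emph{strictly minimizing} if instead $\phi-\beta(p)-\dot u\ge c_pd_p$. These are forms of the locking property of linear ergodic optimization. We show that locking carries over to the nonlinear threshold.

\begin{thm}\label{thm:fast}
\begin{itemize}
\item[(a)] If $p$ is strictly maximizing, there is $\epsilon_0>0$ such that, whenever $a\le\epsilon_0\gamma^2$, we have $\eta_c(K)=\eta_-$ if and only if $p\subset K$.
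\item[(b)] If $p$ is strictly minimizing, there is $\epsilon_0>0$ such that, whenever $a\le\epsilon_0\gamma^2$, we have $\eta_c(p)=\eta_+$, and no other ergodic measure attains $\eta_+$.
\item[(c)] If $\Lambda$ is a transitive Axiom A attractor without equilibria, then strictly maximizing and strictly minimizing orbits both exist for a $C^1$-open and dense set of $\phi$.
\end{itemize}
\end{thm}

\begin{proof}
For (a) and (b), we extend the critical solution over $p$ to a function on $\Lambda$. Constants may depend on $p$ and $u$. Put $\mu_p=\mu_c(p)$, $\delta=a/\gamma$ and $\epsilon=a/\gamma^2$. Then $\delta^2=a\epsilon$, so $\delta$ is small when $\epsilon$ is, by \eqref{eq:amp}.

Regard $x_p$ from Lemma~\ref{lem:basic}(d) as a function on $p$. It takes the value $0$. Otherwise $F'(x_p)$ would have one sign and zero mean, and so would vanish identically. That would make $F(x_p)$ a positive constant, while $\mu_p+F(x_p)=-a\beta(p)$ by averaging. The periodic function $x_p-x_p(\tau_1)$ would then be a barrier at a higher level for small $\epsilon$, since $|x_p'|\le\delta\Delta$ makes it $O(\delta)$ and $F(x_p)$ is bounded away from zero wherever $F'=0$ in $J\setminus\{0\}$. This is impossible, and hence $\|x_p\|_{C^1}\le C\delta$.

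On $p$, the function $\phi-\beta(p)-\dot u$ has one sign and zero mean, so it vanishes. Therefore $\xi=x_p-\delta u$ satisfies
\[
\gamma\dot\xi=F(x_p)+\mu_p+a\beta(p)\quad\text{on }p.
\]
The right-hand side is $F(x_p)$ minus its mean. Thus $|\xi|\le C\delta$ and $\gamma\|\dot\xi\|_{C^1}\le C\delta^2$.

Let $\pi$ be the projection onto $p$ in a tubular neighborhood, and let $\chi$ be a smooth cutoff supported there and equal to $1$ near $p$. For a function $\xi$ on $p$ with mean $\bar\xi$, define $\cE\xi=\bar\xi+\chi\,(\xi\circ\pi-\bar\xi)$. The first and second derivatives of $\cE\xi$ are bounded by $C\|\dot\xi\|_{C^1}$.

Set $X=\delta u+\cE\xi$. Then $X=x_p$ on $p$, and both $|X|$ and its Lipschitz constant are at most $C\delta$. In particular, $X$ takes values in $J$ for small $\epsilon$. Its defect is
\begin{align*}
r&:=F(X)+\mu_p+a\phi-\gamma\dot X\\
&=a\big(\phi-\beta(p)-\dot u\big)+\big[F(X)+\mu_p+a\beta(p)-\gamma(\cE\xi)^{\textstyle\cdot}\big].
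\end{align*}
The square bracket vanishes on $p$ and has Lipschitz constant at most $C\delta^2=Ca\epsilon$. For small $\epsilon$ we conclude that $r\le-ac_pd_p/2$ in case (a), and $r\ge ac_pd_p/2$ in case (b).

In case (a), $X(y_\tau)$ is a barrier at level $\mu_p$ over every $y$. Hence $\mu_c(\Lambda)=\mu_p$, and every $K\supset p$ has this threshold. Any other $K$ is a positive distance from $p$, so over $K$ the function $X$ is a barrier at a strictly higher level.

In case (b), Lemma~\ref{lem:basic}(d) lets us solve $\gamma\dot S_p=F'(x_p)$ on $p$. Put $S=\cE S_p$. The function $\theta=F'(X)-\gamma\dot S$ vanishes on $p$ and has Lipschitz constant at most $C\delta$, so $|\theta|\le C\delta d_p$. Let $x$ be a solution in $J$ over $y$ at level $\mu=\mu_c(y)$, and put $z=x-X(y_\tau)$. Then
\[
\gamma(e^{-S}z)'=e^{-S}\big[F(x)-F(X)-F'(X)z+\theta z+r+\mu-\mu_p\big].
\]
The quotient $(F(x)-F(X)-F'(X)z)/z^2$ extends continuously to $J\times J$ and is at least $k_-$ when $X=0$. It is therefore at least $k_-/2$ for small $\delta$. Since $k_-z^2/2+\theta z\ge-\theta^2/(2k_-)\ge-Ca\epsilon d_p^2$, for small $\epsilon$ we obtain
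\[
\gamma(e^{-S}z)'\ge e^{-S}\big(\mu-\mu_p+ac_pd_p/4\big).
\]
The function $e^{-S}z$ is bounded, so $\mu_c(y)\le\mu_p$. Equality forces $\int_\bbR d_p(y_\tau)\,d\tau<\infty$. By Birkhoff's theorem, an ergodic measure attaining $\eta_+$ is therefore carried by $p$.

For (c), we use two known results.
\begin{itemize}
\item On an Axiom A attractor of a $C^2$ flow, there is an open and dense set of $C^1$ observables whose maximizing measure is unique and periodic \cite[Theorem 2.2]{HLMXZ}.
\item On a connected, locally maximal hyperbolic set, every Lipschitz function $\psi$ admits a Lipschitz function $u$ with $\psi-\dot u\le\max_s\int\psi\,ds$, the maximum being over invariant probabilities \cite[Theorem 1.3]{ST}.
\end{itemize}
For each of the countably many periodic orbits $p$, the set $Z_p$ of observables that $p$ maximizes is closed. By the first result and Baire's theorem, the union of the interiors of the $Z_p$ is open and dense.

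Let $\phi$ be interior to $Z_p$. The function $d_p$ is a uniform limit of smooth functions that are bounded in $C^1$. Hence $p$ also maximizes $\phi+c_pd_p$ for some $c_p>0$. The second result, applied to this function, gives \eqref{eq:strict}. Repeat the argument for $-\phi$ and intersect the two sets.
\end{proof}

\subsection{The boundaries for slow forcing}

For slow forcing the two boundaries behave differently. The upper one is set by a trajectory that must keep $\phi$ low at all times, whereas the lower one needs only a single high peak.

We say that $\phi$ has a \emph{nonrecurrent corner} at $y^*\in\Lambda$ if:
\begin{itemize}
\item $y^*$ is the only maximum point of $\phi$ on $\Lambda$;
\item $y^*$ does not belong to its own $\alpha$-limit set;
\item on some local cross-section $\Sigma$ through $y^*$, we have $\phi(y)\le\phi(y^*)-c|y-y^*|$ for all $y\in\Sigma\cap\Lambda$.
\end{itemize}
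We make no assumption on the forward orbit of $y^*$. Corner maxima, and orbits that minimize the maximum of an observable, also appear in the study of dynamical Markov spectra \cite{RM,Moreira}.

\begin{thm}\label{thm:slow}
In each of the following cases there is $\epsilon_1>0$ such that the conclusion holds whenever $\gamma^2\le\epsilon_1a$.
\begin{itemize}
\item[(a)] Suppose a hyperbolic periodic orbit or equilibrium $q$ is the only complete orbit in $\Lambda\cap\{\phi\le\Phi^+(q)\}$. Then $\eta_c(K)<\eta_c(q)=\eta_+$ for every $K\ne q$.
\item[(b)] Suppose $F''>0$ on $J$ and $\phi$ has a nonrecurrent corner at $y^*$. Then every periodic orbit or equilibrium $p\subset\Lambda$ satisfies
\[
\eta_c(p)>\eta_c(y^*)\ge\eta_- .
\]
If periodic points are dense in $\Lambda$, then $\eta_-=\eta_c(y^*)=\inf_p\eta_c(p)$, and this infimum is not attained.
\end{itemize}
\end{thm}

Convexity in (b) can always be arranged by shrinking $J$, at the cost of a smaller range of $a$. The proof of (b) uses an exponential weight, in the manner of Agmon estimates \cite{Agmon}, to isolate one passage of $p$ near $y^*$.

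\begin{proof}
For (a), suppose there were sets $K_n\ne q$ with $\limsup\Phi^+(K_n)\le\Phi^+(q)$. Any Hausdorff limit of these is invariant and lies in the stated sublevel set, so it equals $q$. A hyperbolic orbit is an isolated invariant set, so $K_n=q$ for some large $n$, a contradiction. Hence $\Phi^+(K)\ge\Phi^+(q)+c$ for all $K\ne q$, and Theorem~\ref{thm:scalar}(c) gives the claim.

For (b), put $h=\gamma/\sqrt a$ and $M=\phi(y^*)$, and let $L$ be a Lipschitz constant for $g$ on $\Lambda$. No constant below depends on $p$.

\emph{Step 1: passages near the corner.} Choose $\tau_0$ small and then $r_*$ small, and let $\Sigma_0=\{y\in\Sigma:|y-y^*|\le r_*\}$. We can arrange that $[-\tau_0,\tau_0]\times\Sigma_0$ is an embedded flow box, that $|y^*_{-T}-y^*|\ge2r_*$ for all $T\ge\tau_0$, and that
\begin{equation}\label{eq:gain}
\phi(y^*_\tau)-\phi(y_\tau)\ge c|y-y^*|\qquad(y\in\Sigma_0\cap\Lambda,\ |\tau|\le\tau_0).
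\end{equation}
Indeed, \eqref{eq:gain} holds at $\tau=0$, and the $\tau$-derivative of its left-hand side is $O(|y-y^*|)$. Outside the shorter box $|\tau|<\tau_0/2$, we have $\phi\le M-2c_0$ on $\Lambda$ for some $c_0>0$.

Suppose, for a contradiction, that $\mu_c(p)\le\mu_c(y^*)$. Lemma~\ref{lem:basic}(b) and Theorem~\ref{thm:scalar}(c) give $e:=\mu_c(p)/a\le-M+Ch$. Since also $e\ge-\Phi^+(p)$, for small $h$ the orbit $p$ must meet $\Sigma_0$. In particular it is not an equilibrium.

Let $y_\tau$ run along $p$, and let $\tau_j$, $j\in\mathbb Z$, be its successive times in $\Sigma_0$. Put $r_j=|y_{\tau_j}-y^*|>0$, $T_j=\tau_j-\tau_{j-1}>2\tau_0$ and $I_j=[\tau_j-\tau_0,\tau_j+\tau_0]$. Gronwall's inequality in backward time gives
\begin{equation}\label{eq:return}
r_je^{LT_j}\ge|y_{\tau_{j-1}}-y^*_{-T_j}|\ge r_* .
\end{equation}

\emph{Step 2: a weight.} Put $w=x_p/\sqrt a$, $G(w)=F(\sqrt a\,w)/a$ and $V(\tau)=\phi(y_\tau)$. Then $hw'=G(w)+e+V$, the function $G$ is convex, and $|w|,|G'(w)|\le C$ by Lemma~\ref{lem:basic}(a). Define
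\[
\rho(\tau)=\exp\Big(-\frac1h\int_0^\tau G'(w)\Big),\qquad\rho_j=\max_{I_j}\rho .
\]
By Lemma~\ref{lem:basic}(d), $\rho$ is periodic.

On $[\tau_{j-1}+\tau_0/2,\tau_j-\tau_0/2]$ we have $e+V\le-c_0$ for small $h$. During this time $w$ can cross the interval $\{G\le c_0/2\}$ only downwards. It does so at most once, and in time $O(h)$. Outside that interval, convexity gives $|G'(w)|\ge G(w)/|w|\ge c_1>0$, and $G'(w)$ has the sign of $w$.

Thus $\rho$ first decays at rate at least $c_1/h$, then changes by a bounded factor, and then grows at rate at least $c_1/h$. Any of these phases may be absent. With $\nu=c_1/(2h)$, it follows that between $I_{j-1}$ and $I_j$,
\begin{equation}\label{eq:decay}
\rho(\tau)\le C\max\big\{\rho_{j-1}e^{-\nu(\tau-\tau_{j-1})},\ \rho_je^{-\nu(\tau_j-\tau)}\big\}.
\end{equation}

\emph{Step 3: choosing a passage.} Call $j$ \emph{leading} if $\rho_{j-1}\le\rho_je^{\nu T_j/4}$. Any index maximizing $\rho_j$ is leading. By periodicity, we can choose a leading $j$ that maximizes $r_j\rho_j$ among leading indices, and there is a next leading index $i>j$. Shift time so that $\tau_j=0$, and set $s_1=-T_j/2$ and $s_2=\tau_i-T_i/2$.

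The indices $j<k<i$ are not leading, so $\rho_k\le\rho_je^{-\nu\tau_k/4}$ for these. Combining this with \eqref{eq:decay}, and using that $j$ and $i$ are leading, gives
\begin{gather}
\rho(\tau)\le C\rho_je^{-\nu|\tau|/8}+C\rho_ie^{-\nu T_i/2}\,\mathbf 1_{[\tau_{i-1},s_2]}(\tau)\quad\text{on }[s_1,s_2]\setminus I_j,\label{eq:tail}\\
\rho(s_1)\le C\rho_je^{-\nu T_j/4},\qquad\rho(s_2)\le C\rho_ie^{-\nu T_i/4}.\label{eq:ends}
\end{gather}

\emph{Step 4: comparison with the corner.} Put $V^*(\tau)=\phi(y^*_\tau)$. Since $\mu_c(p)\le\mu_c(y^*)$, Lemma~\ref{lem:basic}(a) gives a solution of $hw^{*\prime}=G(w^*)+e+V^*$ on $\bbR$ with $|w^*|\le C$. By convexity,
\[
h\big(\rho\,(w^*-w)\big)'\ge\rho\,(V^*-V),
\]
and therefore
\begin{equation}\label{eq:compare}
\int_{s_1}^{s_2}\rho\,(V^*-V)\,d\tau\le Ch\big(\rho(s_1)+\rho(s_2)\big).
\end{equation}
The interval $I_j$ contributes at least $c\,h\,r_j\rho_j$ to the integral, by \eqref{eq:gain} and the bound $|\rho'|\le C\rho/h$. Elsewhere $|V^*-V|\le\min\{Cr_je^{L|\tau|},\Delta\}$. Inserting \eqref{eq:tail} and \eqref{eq:ends} into \eqref{eq:compare} gives
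\[
c\,h\,r_j\rho_j\le Cr_j\rho_j\int_{|\tau|>\tau_0}e^{(L-\nu/8)|\tau|}d\tau+C\rho_je^{-\nu T_j/4}+C(1+T_i)\rho_ie^{-\nu T_i/4}.
\]
By \eqref{eq:return} and $T_i,T_j>2\tau_0$, for small $h$ the right-hand side is at most
\[
Ce^{-c/h}(r_j\rho_j+r_i\rho_i)\le2Ce^{-c/h}r_j\rho_j .
\]
Hence $h\le Ce^{-c/h}$, which is false for small $h$. This proves the strict inequality.

If periodic points are dense, upper semicontinuity gives $\mu_c(y)\ge\inf_p\mu_c(p)\ge\mu_c(y^*)$ for every $y\in\Lambda$. This proves the last claim.
\end{proof}

\subsection{Example III: forcing by a geometric Lorenz attractor}

Let $\Lambda$ be a geometric Lorenz attractor \cite{GW,AP}. Its periodic points are dense. The return map sends the two halves of the standard cross-section into disjoint cusps, whose tips lie on the unstable manifold of the equilibrium. Near one tip, we can therefore choose flow-box coordinates $(\tau,\xi_1,\xi_2)$ in which $\Lambda\subset\{|\xi_2|\le\xi_1\}$ and the separatrix is the line $\xi=0$.

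Let $\phi_0$ be $1-\tau^2-2\xi_1$ multiplied by a smooth cutoff with values in $[0,1]$, supported in a small box and equal to $1$ near the tip. If $\phi$ is $C^2$-close to $\phi_0$, then its maximum on $\Lambda$ is attained near the tip, where
\[
\phi(\tau,\xi)\le\phi(\tau,0)-\xi_1\le\phi(\tau,0)-|\xi|/\sqrt2\quad\text{on }\Lambda .
\]
The function $\phi(\cdot,0)$ has a unique maximum there, at a point $y^*$ of the separatrix. The $\alpha$-limit set of $y^*$ is the equilibrium, so $y^*$ is a nonrecurrent corner.

Theorem~\ref{thm:slow}(b) thus applies to a $C^2$-open set of observables. For each of them and all sufficiently slow forcing, the separatrix attains the lower boundary of the window and no UPO does, although UPOs come arbitrarily close.

\section{Discussion}\label{sec:discuss}

The two limits found in \cite{RA} are the ends of a single curve. For a scalar response this curve is monotone in $\gamma$. Near a fold in any dimension it is given, to leading order, by a linear spectral problem in the variable $\gamma/\sqrt a$. The same variable controls which trajectories set the boundaries. When it is large, two UPOs give the exact window for typical hyperbolic forcing. When it is small, even the full collection of UPOs can fail to attain the lower boundary.

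Some questions remain open. We have not identified the optimal trajectories when $\gamma^2/a$ is of order one, and it would be interesting to know whether the upper boundary is typically periodic for every $\gamma$. Exact monotonicity and the results of Section~\ref{sec:upo} are proved only for a scalar response. Theorems~\ref{thm:scalar} and \ref{thm:fold} apply to the Lorenz-63 equations with $\phi=y_1$, but we have not verified the hypotheses of Section~\ref{sec:upo} for that observable. Finally, our results concern a frozen parameter, and do not address tipping times or drift through the window.

\end{document}
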